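\documentclass{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\ld}{\underline{\delta}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Theorems of Mann and Kneser Type for Subsets of the Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a set of primes whose lower densities in the reduced residue classes to a suitable modulus are bounded below. We prove that if $k\geq 5$ and the lower density of $A$ in the primes exceeds $1/k$, then every large integer with the parity of $k$ is a sum of $k$ elements of $A$. We also prove a version for three primes with threshold $1/3$, answering a question of Shao, and an $\alpha+\beta$ theorem for sums of two primes. All the constants are optimal.
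\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Vinogradov \cite{vinogradov}, every large odd integer is a sum of three primes. This remains true when many of the primes are deleted. Write $\mathcal{P}$ for the set of primes. For $A\subset\mathcal{P}$ and a reduced residue $b\pmod W$, put
\[ \ld(A;b,W)=\liminf_{N\to\infty}\frac{\#\{p\in A:p\leq N,\ p\equiv b\ (\mathrm{mod}\ W)\}}{\#\{p\in\mathcal{P}:p\leq N,\ p\equiv b\ (\mathrm{mod}\ W)\}}, \]
and let $\ld(A)=\ld(A;1,1)$. Li and Pan \cite{lipan} showed that $A+A+A$ contains all large odd integers when $\ld(A)>2/3$, and Shao \cite{shao} found the optimal constant $5/8$. For four or more summands the optimal constant is $1/2$, by work of Lacey, Mousavi, Rahimi and Vempati \cite{lmrv}.

These constants are dictated by congruences modulo $15$ and $3$, and so they leave open how dense $A$ must be when no congruence is in the way. For sets of integers the answer is given by the theorems of Mann \cite{mann} and Kneser \cite{kneser53}: apart from periodic obstructions, lower densities add, and so density greater than $1/k$ is enough for $k$ summands. Our aim is to establish the same law in the primes. We begin with three summands.

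\begin{thm}\label{thm:three}
Given $\delta>0$, there is a multiple $W=W(\delta)$ of $3$ with the following property. Let $A\subset\mathcal{P}$ satisfy
\begin{equation}\label{eq:local}
\ld(A;b,W)\geq\delta\quad\text{for all reduced residues }b\ (\mathrm{mod}\ W).
\end{equation}
For $c=1,2$, let $\alpha_c$ be the mean of $\ld(A;b,W)$ over the reduced residues with $b\equiv c\pmod 3$. If
\begin{equation}\label{eq:mod3}
2\alpha_1+\alpha_2\geq 1+\delta,\qquad \alpha_1+2\alpha_2\geq 1+\delta,
\end{equation}
then every sufficiently large odd integer is a sum of three elements of $A$.
\end{thm}

For instance, it is enough that $\ld(A;b,W)\geq 1/3+\delta$ for every reduced $b$. Shao \cite[Theorem 1.3]{shao} proved this statement with $3/2$ in place of $1$ in \eqref{eq:mod3}, and with $\ld(A;c,3)$ in place of $\alpha_c$. This corresponds to density $1/2$, and he asked whether one can go below $1/2$, if necessary under stronger local conditions. We always have $\alpha_c\leq\ld(A;c,3)$, with equality if $A$ has a relative density in each reduced class modulo $W$.

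With five or more summands no such distinction arises, and the condition modulo $3$ disappears as well.

\begin{thm}\label{thm:k}
Given $k\geq 5$ and $\delta>0$, there is $W=W(k,\delta)$ with the following property. If $A\subset\mathcal{P}$ satisfies \eqref{eq:local} and
\[ \ld(A)\geq\tfrac1k+\delta, \]
then every sufficiently large $n\equiv k\pmod 2$ is a sum of $k$ elements of $A$. The same holds for $k=4$ if $\ld(A)$ is replaced by the mean of $\ld(A;b,W)$ over all reduced residues $b$.
\end{thm}

For two summands we obtain an analogue of Mann's $\alpha+\beta$ theorem.

\begin{thm}\label{thm:two}
Let $\alpha,\beta>0$ and $A,B\subset\mathcal{P}$. Suppose that $\ld(A;b,W)\geq\alpha$ and $\ld(B;b,W)\geq\beta$ for every $W$ and every reduced residue $b\pmod W$. Then
\[ \liminf_{N\to\infty}\frac{|(A+B)\cap[1,N]|}{N/2}\geq\min(1,\alpha+\beta). \]
\end{thm}

The case $A=B$, $\alpha=\beta>1/2$ is due to Alsetri and Shao \cite{alsetrishao}. If one assumes only that $\ld(A)\geq\alpha$, then the density of $A+A$ can have order $\alpha/\log\log(1/\alpha)$; see Ramar\'e and Ruzsa \cite{rr} and Matom\"aki \cite{matomaki}.

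All three theorems are sharp. The sequence $\sqrt2\,p$ is equidistributed modulo $1$ along the primes in any reduced class, so the set
\[ A_\alpha=\{p\in\mathcal{P}:p>3,\ \{\sqrt2\,p\}<\alpha\} \]
has relative density $\alpha$ in every such class. A sum $n$ of $k$ elements of $A_\alpha$ has $\{\sqrt2\,n\}<k\alpha$, and any $n\in A_\alpha+A_\beta$ has $\{\sqrt2\,n\}<\alpha+\beta$. For Theorem \ref{thm:three}, take the primes $p\equiv c\pmod 3$ from $A_{\alpha_c}$ for $c=1,2$. A sum $n\equiv 1\pmod 3$ of three of these has $\{\sqrt2\,n\}<2\alpha_1+\alpha_2$, and similarly for $n\equiv 2\pmod 3$.

The closest earlier result is the transference principle of Matom\"aki, Maynard and Shao \cite[Proposition 3.1]{mms}, which builds on work of Eberhard, Green and Manners \cite{egm}. It reaches the constant $1/3$ for sets having that density in \emph{every} long arithmetic progression, and in particular in every interval $[xn,(x+\eta)n]$. Our hypotheses concern only initial segments, so $A$ may be empty on long intervals. In Theorem \ref{thm:k} the residue classes carrying most of $A$ may also change from one interval to the next. These are the two difficulties we have to overcome.

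The following two propositions deal with them. Say that a tuple $(g_1,\ldots,g_k)$ of measurable functions from $(0,1)$ to $[0,1]$ is \emph{rich} if the conditions
\[ g_1(x_1)\cdots g_k(x_k)>0,\qquad g_1(x_1)+\cdots+g_k(x_k)>1 \]
hold on a subset of positive measure of the simplex $x_1+\cdots+x_k=1$. Say that $g$ \emph{starts at $0$} if $\int_0^xg>0$ for all $x\in(0,1]$.

\begin{prop}\label{prop:mann}
Let $k\geq 2$ and $\gamma>1$. Suppose that $g_1,\ldots,g_k:(0,1)\to[0,1]$ start at $0$ and that
\begin{equation}\label{eq:joint}
\sum_{i=1}^k\int_0^xg_i(y)\,dy\geq\gamma x\qquad(0\leq x\leq 1).
\end{equation}
Then $(g_1,\ldots,g_k)$ is rich.
\end{prop}

This is a weighted form of the continuous $\alpha+\beta$ theorem of Macbeath \cite{macbeath} and Nathanson \cite{nathanson}. To bring in residue classes, let $\Zh$ be the ring of profinite integers, $U$ its group of units, and $\mu$ the Haar probability measure on $U$. Thus each reduced class modulo $q$ has measure $1/\phi(q)$.

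\begin{prop}\label{prop:kneser}
Let $k\geq 5$ and $\sigma>1/k$. Let $G:(0,1)\times U\to[0,1]$ be a Borel function with
\[ \int_0^x\int_UG(y,u)\,d\mu(u)\,dy\geq\sigma x\qquad(0\leq x\leq 1). \]
Let $U'\subset U$ be a Borel set of full measure such that $G(\cdot,u)$ starts at $0$ for all $u\in U'$. Then any $\xi\in\Zh$ with $\xi\equiv k\pmod 2$ can be written as $u_1+\cdots+u_k$, where $u_i\in U'$ and $(G(\cdot,u_1),\ldots,G(\cdot,u_k))$ is rich.
\end{prop}

In the application, $G(x,u)$ is the density of $A$ near $xn$ in the residue class $u$. The main new idea is to give the $k$ summands different roles: the $i$th summand sees only the $i$th of $k$ equally spaced quantiles of $G(x,\cdot)$. We have no control over any one quantile, but together they satisfy \eqref{eq:joint}. This lets us choose the positions of the summands first and their residue classes afterwards.

Section \ref{sec:lem} proves Proposition \ref{prop:mann}. Section \ref{sec:loc} contains the results we need on sums of units, followed by the proof of Proposition \ref{prop:kneser}. In Section \ref{sec:trans} we adapt Green's transference method \cite{green} to show that a rich tuple produces representations, and we deduce the three theorems.

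\section{Lemmata}\label{sec:lem}

We use the following case of Dyson's extension \cite{dyson} of Mann's theorem. If $X_1,\ldots,X_k$ are sets of nonnegative integers, each containing $0$, and
\[ \sum_{i=1}^k|X_i\cap[1,y]|\geq y\qquad(y=1,\ldots,Y), \]
then $X_1+\cdots+X_k$ contains $1,\ldots,Y$. We first introduce weights.

\begin{lem}\label{lem:discrete}
Let $\gamma>1$. For $1\leq i\leq k$, let $S_i\subset\{0,\ldots,L-1\}$ contain $0$, and let $h_i:S_i\to[0,1]$. Suppose that
\[ \sum_{i=1}^k\sum_{l\in S_i,\ l<y}h_i(l)\geq\gamma y\qquad(y=1,\ldots,L). \]
Then there are $l_i\in S_i$ with $L-k\leq\sum_il_i<L$ and $\sum_ih_i(l_i)\geq\gamma$.
\end{lem}

\begin{proof}
Let $M$ be an integer with $M/\gamma+1<M$. Put $a_i(l)=\lfloor Mh_i(l)/\gamma\rfloor+1$ for $l\in S_i$, put $a_i(l)=0$ otherwise, and let
\[ X_i=\{lM+t:l\in S_i,\ 0\leq t\leq a_i(l)\}. \]
For $0\leq l<L$ and $0\leq t\leq M$,
\[ \sum_i|X_i\cap[1,lM+t]|\geq\sum_i\sum_{l'<l}a_i(l')+\sum_i\min(t,a_i(l)). \]
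The right side is concave in $t$, and by hypothesis it is at least $lM+t$ when $t=0$ and when $t=M$. It is therefore at least $lM+t$ throughout.

Dyson's theorem now gives $LM-1=\sum_i(l_iM+t_i)$ with $l_i\in S_i$ and $0\leq t_i\leq a_i(l_i)<M$. Here $1+\sum_it_i$ is one of $M,2M,\ldots,kM$. Hence $L-k\leq\sum_il_i<L$, and
\[ M-1\leq\sum_it_i\leq\frac M\gamma\sum_ih_i(l_i)+k. \]
There are finitely many tuples $(l_i)$, so the lemma follows on letting $M\to\infty$.
\end{proof}

From now on, any function $g:(0,1)\to[0,1]$ is extended to the origin by
\[ g(0)=\limsup_{x\to0^+}g(x). \]

\begin{lem}\label{lem:points}
Let $g_1,\ldots,g_k:(0,1)\to[0,1]$ be measurable and satisfy \eqref{eq:joint} with $\gamma>1$. Then there are $x_1,\ldots,x_k\in[0,1)$ such that
\begin{equation}\label{eq:points}
\sum_ix_i=1,\qquad\sum_ig_i(x_i)>1,\qquad g_i(x_i)>0\text{ whenever }x_i>0.
\end{equation}
\end{lem}

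Here the $g_i$ need not start at $0$, which will matter in Section \ref{sec:loc}.

\begin{proof}
Take $\epsilon>0$ with $\gamma'=\gamma-2k\epsilon>1$. For each interval $J=(2^{-m-1},2^{-m})$ with $m\geq0$, Lusin's theorem gives a compact subset of $J\cap\{g_i>0\}$ on which $g_i$ is continuous, and which omits measure at most $\epsilon|J|$ from that set. Let $K_i$ be the union of these compact sets and $\{0\}$. Then $K_i$ is a compact subset of $[0,1)$, and $g_i$ is upper semicontinuous on $K_i$. The intervals $J$ meeting $[0,x]$ have total length at most $2x$, so
\[ \sum_i\int_{K_i\cap[0,x]}g_i\geq\gamma'x\qquad(0\leq x\leq1). \]

Given $L$, let $S_i$ be the set of $l\in\{0,\ldots,L-1\}$ for which $K_i$ meets $[l/L,(l+1)/L]$, and let $h_i(l)$ be the maximum of $g_i$ on the intersection. Lemma \ref{lem:discrete} applies with $\gamma'$. It yields points $x_i\in K_i$ with
\[ \Big|\sum_ix_i-1\Big|\leq\frac kL,\qquad\sum_ig_i(x_i)\geq\gamma'. \]
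Any limit point of these tuples as $L\to\infty$ satisfies \eqref{eq:points}.
\end{proof}

Call $g$ \emph{regular} if every $x\in(0,1)$ with $g(x)>0$ is a Lebesgue point of $g$. Any measurable $g$ becomes regular when we set it equal to $0$ outside its Lebesgue points. This is a change on a null set, so it does not affect richness.

\begin{lem}\label{lem:perturb}
Let $g_1,\ldots,g_k:(0,1)\to[0,1]$ be regular and start at $0$. If \eqref{eq:points} holds for some $x_1,\ldots,x_k\in[0,1)$, then $(g_1,\ldots,g_k)$ is rich.
\end{lem}

\begin{proof}
Take $\epsilon>0$ with $\sum_i(g_i(x_i)-\epsilon)>1$, and let
\[ D_i=\{y\in(0,1):g_i(y)>\max(0,g_i(x_i)-\epsilon)\}. \]
It is enough to show that $1_{D_1}*\cdots*1_{D_k}(1)>0$.

Let $I=\{i:x_i>0\}$, so that $|I|\geq2$. The convolution $h$ of the functions $1_{D_i}$ with $i\in I$ is continuous, and we claim that $h(1)>0$. Choose $y_i$ independently and uniformly within distance $r$ of $x_i$ for all but one $i\in I$, and determine the last by $\sum_{i\in I}y_i=1$. Each $y_i$ then lies within $kr$ of $x_i$ and has probability density at most $1/(2r)$. As $x_i$ is a density point of $D_i$, the probability that $y_i\notin D_i$ tends to $0$ with $r$. This proves the claim, and so $h>0$ on $[1-k\rho,1]$ for some $\rho>0$.

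Now let $i\notin I$. Then $D_i$ meets $(0,\rho)$: this follows from the definition of $g_i(0)$ if $g_i(0)>0$, and otherwise from the fact that $g_i$ starts at $0$. By regularity every point of $D_i$ is a density point of $D_i$, so $D_i\cap(0,\rho)$ has positive measure. Integrating $h(1-\sum_{i\notin I}y_i)$ over $y_i\in D_i\cap(0,\rho)$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mann}]
Make each $g_i$ regular, and apply Lemmas \ref{lem:points} and \ref{lem:perturb}.
\end{proof}

The next consequence will be used for Theorem \ref{thm:two}.

\begin{cor}\label{cor:two}
Let $\alpha,\beta>0$, and let $g_1,g_2,g_3:(0,1)\to[0,1]$ be measurable. Suppose that $\int_0^xg_1\geq\alpha x$ and $\int_0^xg_2\geq\beta x$ for $0\leq x\leq1$, and that
\[ \int_0^1g_3>\max(0,1-\alpha-\beta). \]
Then $(g_1,g_2,g_3)$ is rich.
\end{cor}

\begin{proof}
Take $\sigma$ strictly between the two sides of the last inequality, and let $a\in[0,1]$ maximize $\int_a^1(g_3-\sigma)$. The maximum is positive, so $a<1$. By maximality, $\int_a^{a+x}g_3\geq\sigma x$ for $0\leq x\leq1-a$. Proposition \ref{prop:mann}, with $\gamma=\alpha+\beta+\sigma$, applies to the functions
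\[ g_1((1-a)x),\qquad g_2((1-a)x),\qquad g_3(a+(1-a)x). \]
This change of variables maps the simplex affinely and injectively into itself, and the result follows.
\end{proof}

\section{Local Results}\label{sec:loc}

For $c=1,2$, let $U_c=\{u\in U:u\equiv c\ (\mathrm{mod}\ 3)\}$. Our first lemma is a probabilistic counterpart of the local theorem of Li and Pan \cite[Theorem 1.2]{lipan}. In this form it allows us to avoid null sets.

\begin{lem}\label{lem:coupling}
\begin{enumerate}
\item Let $k\geq3$, $c_1,\ldots,c_k\in\{1,2\}$ and $\xi\in\Zh$. Suppose that $\xi\equiv k\pmod2$ and $\xi\equiv\sum_ic_i\pmod3$. Then there are random variables $u_1,\ldots,u_k$ with sum $\xi$ such that each $u_i$ is uniformly distributed on $U_{c_i}$.
\item There are random variables $u_1,u_2$, each uniformly distributed on $U$, whose sum is uniformly distributed on $2\Zh$.
\end{enumerate}
\end{lem}

\begin{proof}
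(1) We treat the primes independently. For each $p$ it suffices to construct residues modulo $p$ with the required sum and distributions. Indeed, we may then lift the first $k-1$ residues to $p$-adic integers independently and uniformly. The last lift is determined by the sum, and it too is uniform in its residue class.

For $p=2,3$ the residues are prescribed. For $p\geq5$, choose all but three of them independently and uniformly from $\F_p^*$. It remains, given $n\in\F_p$, to put a distribution with uniform marginals on the solutions of $a_1+a_2+a_3=n$ in $\F_p^*$. Give a solution the positive weight
\[ 1-\frac{\#\{i:a_i=n\}}{p-1}. \]
If $n=0$, all weights are $1$ and each value of $a_1$ occurs $p-1$ times. Suppose that $n\neq0$. A value $a_1\neq n$ occurs in $p-2$ solutions, and $a_1=n$ occurs in $p-1$. In either case exactly one of these solutions has $a_2=n$, and exactly one has $a_3=n$. So each value of $a_1$ has total weight $p-2-2/(p-1)$. The same holds for $a_2$ and $a_3$ by symmetry.

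(2) Choose $w\in2\Zh$ uniformly. Independently for each $p$, choose the $p$-adic component of $u_1$ uniformly among the units for which the component of $u_2=w-u_1$ is also a unit. The law of $(u_1,u_2)$ is invariant under multiplication by $U$, so both marginals equal $\mu$.
\end{proof}

The second lemma uses induction on the modulus and the Cauchy--Davenport theorem, in the manner of \cite{lipan,shao}. Local results for four summands with a finite modulus can be found in \cite{hugao,lmrv}; we need one for measurable sets.

\begin{lem}\label{lem:four}
Let $B_1,B_2,B_3,B_4\subset U$ be Borel sets with
\[ \mu(B_1)+\mu(B_2)>1,\qquad\mu(B_3)+\mu(B_4)>1. \]
Then $B_1+B_2+B_3+B_4=2\Zh$.
\end{lem}

\begin{proof}
By inner regularity we may assume that the $B_i$ are compact. Fix $\xi\in2\Zh$. For a reduced class $b\pmod q$, let $f_i(b)$ be the relative measure of $B_i$ in this class. Call a quadruple of reduced classes $b_i\pmod q$ \emph{admissible} if
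\[ \sum_ib_i\equiv\xi\ (\mathrm{mod}\ q),\qquad f_1(b_1)+f_2(b_2)>1,\qquad f_3(b_3)+f_4(b_4)>1. \]
The quadruple $(1,1,1,1)$ is admissible modulo $2$. We show that, for even $q$ and prime $p$, an admissible quadruple modulo $q$ lifts to one modulo $pq$. Note that $f_i(b_i)$ is the mean of $f_i$ over the reduced lifts of $b_i$.

If $p\mid q$, all lifts $b_i+qt_i$ with $t_i\in\F_p$ are reduced. By averaging, we can prescribe $t_1+t_2$ arbitrarily and keep the first inequality. The same is true of $t_3+t_4$ and the second inequality, so an admissible lift exists.

If $p\nmid q$, then $p\geq3$ and the reduced lifts are indexed by $\F_p^*$. List the values of $f_1$ on the lifts of $b_1$ as $v_1\geq\cdots\geq v_{p-1}$, and those of $f_2$ on the lifts of $b_2$ as $w_1\geq\cdots\geq w_{p-1}$. By averaging, $v_j+w_{p-j}>1$ for some $j$. Apply the Cauchy--Davenport theorem to the first $j$ residues of one list and the first $p-j$ of the other. It shows that the pairs of lifts satisfying the first inequality have at least $p-1$ distinct sums modulo $p$. The same holds for the second inequality. Since $2(p-1)>p$, one sum of each kind can be chosen with total $\xi\pmod p$.

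We iterate along a chain of moduli such that every positive integer divides one of them. This produces $u_1,\ldots,u_4\in U$ with sum $\xi$. At each stage $f_i(b_i)>0$, because no $f_j$ exceeds $1$. So $u_i$ lies in the closure of $B_i$, which is $B_i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:kneser}]
Set $G(x,u)=0$ whenever $x$ is not a Lebesgue point of $G(\cdot,u)$. The function $G$ remains Borel, the hypotheses are preserved, and each $G(\cdot,u)$ is now regular.

Take $0<\eta<\min(1/k,\sigma-1/k)$. For $1\leq i\leq k$ and $0<x<1$, define
\[ s_i=\frac{i-1}k+\eta,\qquad g_i(x)=\max\big\{t\in[0,1]:\mu\{u:G(x,u)\geq t\}\geq s_i\big\}. \]
Each $g_i$ is measurable by Fubini's theorem. The number $g_i(x)$ is the value at $s_i$ of the decreasing rearrangement of $G(x,\cdot)$. Splitting $[0,1]$ at the points $s_i$, we get
\[ \int_UG(x,u)\,d\mu(u)\leq\eta+\frac1k\sum_ig_i(x). \]
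Thus \eqref{eq:joint} holds with $\gamma=k(\sigma-\eta)>1$, and Lemma \ref{lem:points} provides $x_1,\ldots,x_k\in[0,1)$ satisfying \eqref{eq:points}.

For each $i$ there is a Borel set $B_i\subset U'$ with
\begin{equation}\label{eq:Bi}
\mu(B_i)\geq s_i,\qquad G(x_i,u)\geq g_i(x_i)\text{ for all }u\in B_i.
\end{equation}
When $x_i>0$ this follows from the definition of $g_i$. When $x_i=0$, choose positive $y_l\to0$ with $g_i(y_l)\to g_i(0)$, and let $B_i$ be the set of $u\in U'$ such that $G(y_l,u)\geq g_i(y_l)$ for infinitely many $l$. This is the upper limit of a sequence of sets of measure at least $s_i$, so \eqref{eq:Bi} holds again.

Since $k\geq5$, the indices $2,3,k-1,k$ are distinct, and
\[ s_2+s_k=s_3+s_{k-1}=1+2\eta. \]
Choose $u_i\in B_i$ arbitrarily for the other $k-4$ indices. Subtracting these from $\xi$ leaves an element of $2\Zh$. By Lemma \ref{lem:four}, we can therefore choose the remaining $u_i\in B_i$ so that $\sum_iu_i=\xi$. By \eqref{eq:Bi}, the functions $G(\cdot,u_i)$ satisfy \eqref{eq:points} at the points $x_i$, and Lemma \ref{lem:perturb} shows that they form a rich tuple.
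\end{proof}

\section{Proof of Theorems \ref{thm:three}, \ref{thm:k} and \ref{thm:two}}\label{sec:trans}

\subsection{The transference principle}

Write $\Z_P=\Z/P\Z$ and $e(y)=\exp(2\pi iy)$. For functions on $\Z_P$ we use the normalizations
\[ \hat f(r)=\frac1P\sum_{t\in\Z_P}f(t)e(-rt/P),\qquad f*f'(t)=\frac1P\sum_{s\in\Z_P}f(s)f'(t-s). \]

\begin{prop}\label{prop:trans}
Let $k\geq3$, and let $(g_1,\ldots,g_k)$ be rich. Let $N\to\infty$ through a sequence of integers, and let $P$ be a prime depending on $N$ with $P/N\to2k$. For each $N$, let $f_i,\nu_i:\Z_P\to[0,\infty)$ $(1\leq i\leq k)$, where $f_i\leq\nu_i$ and $f_i$ is supported on $\{1,\ldots,N\}$. Suppose that
\begin{equation}\label{eq:pseudo}
\max_r|\hat\nu_i(r)-1_{r=0}|\to0,\qquad\sum_r|\hat f_i(r)|^{5/2}=O(1),
\end{equation}
and that, for all fixed $q\geq1$, $a\in\Z$ and $x\in[0,1]$,
\begin{equation}\label{eq:profile}
\frac qN\sum_{\substack{1\leq t\leq xN\\ t\equiv a\ (\mathrm{mod}\ q)}}f_i(t)\to\int_0^xg_i(y)\,dy.
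\end{equation}
Then $\liminf f_1*\cdots*f_k(N)>0$.
\end{prop}

As in \cite{egm,mms}, the combinatorial input is Kneser's inequality for connected groups \cite{kneser56}. We use it in the following form. Let $E,E'$ be sets of positive measure in a compact connected abelian group with Haar probability measure $m$. Then
\begin{equation}\label{eq:kneser}
m\{1_E*1_{E'}>0\}\geq\min(1,m(E)+m(E')).
\end{equation}
This follows by letting $t\to0$ in the inequality
\[ \int\min(1_E*1_{E'},t)\,dm\geq t\min(1,m(E)+m(E')-t), \]
valid for $0\leq t\leq\min(m(E),m(E'))$; see \cite{ruzsa,tao}. The plan is to pass to a compact limit group on which the $f_i$ become bounded functions, and to apply \eqref{eq:kneser} on its fibres.

\begin{proof}
Suppose that the convolution tends to $0$ along a subsequence. All limits below are taken along a fixed nonprincipal ultrafilter on this subsequence. The ultraproduct $\Gamma^*$ of the fields $\Z_P$ is a field of characteristic zero, and hence a vector space over its subfield $\Q$. For $\gamma\in\Gamma^*$ represented by $(r_N)$, put $c_i(\gamma)=\lim\hat f_i(r_N)$. By \eqref{eq:pseudo},
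\[ \sum_{\gamma\in\Gamma^*}|c_i(\gamma)|^{5/2}<\infty. \]
So all the $c_i$ are supported on a countable subspace $\Gamma=\Q\oplus\Gamma'$. Regard $\Gamma$ as a discrete group, and let $K=S\times K'$ be its dual, where $S$ and $K'$ are the duals of $\Q$ and $\Gamma'$. The compact group $K'$ is connected, because $\Gamma'$ is torsion-free.

For any trigonometric polynomial $T$ on $\Z_P$ we have $0\leq\sum f_i|T|^2\leq\sum\nu_i|T|^2$. Passing to the limit and using \eqref{eq:pseudo}, we see that both $c_i(\gamma)$ and $1_{\gamma=0}-c_i(\gamma)$ are positive definite on $\Gamma$. By Bochner's theorem they are the Fourier coefficients of two positive measures whose sum is Haar measure. Hence $c_i$ is the Fourier transform of a Borel function $F_i:K\to[0,1]$.

Define $\kappa=(\kappa_S,\kappa')\in K$ by $\gamma(\kappa)=\lim e(r_NN/P)$. We have
\begin{equation}\label{eq:zero}
F_1*\cdots*F_k(\kappa)=\sum_{\gamma\in\Gamma}\gamma(\kappa)\prod_ic_i(\gamma)=\lim\sum_re(rN/P)\prod_i\hat f_i(r)=0.
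\end{equation}
To justify the middle equality, fix $\epsilon\in(0,1)$. There are boundedly many $r$ with $\max_i|\hat f_i(r)|>\epsilon$, and for these we may take limits term by term. Since $k\geq3$, the remaining terms contribute $O(\epsilon^{1/2})$ to each side.

Next we compute the fibre averages $\bar F_i(s)=\int_{K'}F_i(s,z)\,dz$, whose Fourier coefficients are $c_i(a/q)$ for $a/q\in\Q$. Take $a/q$ in lowest terms. It is represented by $r=(a+vP)/q$ for a suitable integer $v$, and $q\nmid v$ if $q>1$. Thus
\[ e(-rt/P)=e(-vt/q)\,e(-at/(qP)). \]
Splitting into classes modulo $q$ and using \eqref{eq:profile}, we find that $c_i(a/q)=0$ for $q>1$, while
\[ c_i(a)=\frac1{2k}\int_0^1g_i(x)e(-ax/(2k))\,dx\qquad(a\in\Z). \]
Let $\pi:S\to\R/\Z$ be the surjection dual to $\Z\subset\Q$. It follows that, for almost every $s$, we have $\bar F_i(s)=g_i(2k\pi(s))$ if $\pi(s)\in(0,1/(2k))$, and $\bar F_i(s)=0$ otherwise. Also $\pi(\kappa_S)=\lim N/P=1/(2k)$.

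By Fubini's theorem, the left side of \eqref{eq:zero} is the average of
\begin{equation}\label{eq:fibre}
F_1(s_1,\cdot)*\cdots*F_k(s_k,\cdot)(\kappa')
\end{equation}
over $(s_1,\ldots,s_k)\in S^k$ with sum $\kappa_S$. The image of such a tuple under $\pi$ is uniformly distributed among the tuples with sum $1/(2k)$. By richness, there is therefore a set of tuples of positive measure on which the numbers $\bar F_i(s_i)$ are positive and have sum greater than $1$.

For any such tuple, the sets $E_i=\{z\in K':F_i(s_i,z)>0\}$ satisfy $m(E_i)\geq\bar F_i(s_i)$. By repeated use of \eqref{eq:kneser}, the function $1_{E_1}*\cdots*1_{E_{k-1}}$ is positive on a set of measure greater than $1-m(E_k)$. This set meets $\kappa'-E_k$ in positive measure, so \eqref{eq:fibre} is positive. This contradicts \eqref{eq:zero}.
\end{proof}

\subsection{Deduction of the theorems}

The hypothesis \eqref{eq:pseudo} is supplied by the following estimates of Green.

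\begin{lem}\label{lem:green}
Let $W$ be divisible by all primes up to $m$, and let $0\leq b<W$ with $(b,W)=1$. Let $P$ be a prime which is large in terms of $W$, and define $\nu$ on $\Z_P$ by
\[ \nu(t)=\frac{\phi(W)}W1_{\mathcal P}(Wt+b)\log(Wt+b)\qquad(1\leq t\leq P). \]
Then $\max_r|\hat\nu(r)-1_{r=0}|\ll m^{-1/2}$, and $\sum_r|\hat f(r)|^{5/2}\ll1$ whenever $0\leq f\leq\nu$. The implied constants are absolute.
\end{lem}

\begin{proof}
These are \cite[Lemmas 6.2 and 6.6]{green}, with the prime number theorem in progressions for $r=0$. They are stated there for $W$ a primorial, but they are deduced from Theorem 2.1 and the exponential sum estimates in Section 4 of that paper, which cover every modulus $W\leq\log P$.
\end{proof}

We now attach a limit to a sequence of sets $A_j\subset\mathcal P$ and integers $n_j\to\infty$. Consider the measure on $[0,1]\times\Zh$ which gives mass $(\log p)/n_j$ to $(p/n_j,p)$ for each $p\in A_j$ with $p\leq n_j$. Along a subsequence these measures converge weakly. By the prime number theorem in progressions, the limit is at most the product of Lebesgue measure and $\mu$. So there is a Borel function $G:(0,1)\times U\to[0,1]$ such that, along the subsequence,
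\begin{equation}\label{eq:limit}
\frac1{n_j}\sum_{\substack{p\in A_j,\ p\leq xn_j\\ p\equiv b\ (\mathrm{mod}\ q)}}\log p\to\int_0^x\int_{u\equiv b\ (\mathrm{mod}\ q)}G(y,u)\,d\mu(u)\,dy
\end{equation}
for every reduced class $b\pmod q$. By monotonicity, the convergence is uniform in $x\in[0,1]$. We call $G$ the \emph{profile} of the subsequence.

For $u\in U$, let $\Delta_m(u)$ be the average of
\[ \int_0^1|G(y,v)-G(y,u)|\,dy \]
over $v\in U$ with $v\equiv u\pmod{m!}$. Call $u$ \emph{good} if $\Delta_m(u)\to0$ as $m\to\infty$. Almost every $u$ is good. This follows by applying the martingale convergence theorem to $u\mapsto\|G(\cdot,u)-h\|_1$, for each $h$ in a countable dense subset of $L^1(0,1)$.

\begin{lem}\label{lem:obstruction}
Let $k\geq3$. Suppose that $(A_j,n_j)$ has profile $G$, that $n_j\to\xi$ in $\Zh$, and that $n_j$ is never a sum of $k$ elements of $A_j$. If $u_1,\ldots,u_k$ are good and have sum $\xi$, then $(G(\cdot,u_1),\ldots,G(\cdot,u_k))$ is not rich.
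\end{lem}

\begin{proof}
For each $m$, put $W=m!$ and take $b_i\equiv u_i\pmod W$ with $0\leq b_i<W$. Let $j$ be large in terms of $m$. Then
\[ N=(n_j-b_1-\cdots-b_k)/W \]
is an integer. Let $P$ be the least prime exceeding $2kN$, and define
\begin{equation}\label{eq:fi}
f_i(t)=\frac{\phi(W)}W1_{A_j}(Wt+b_i)\log(Wt+b_i)\qquad(1\leq t\leq N).
\end{equation}
With the majorants from Lemma \ref{lem:green}, the conditions \eqref{eq:pseudo} hold as $m\to\infty$.

If $q\leq m$, then every class $Wa+b_i\pmod{Wq}$ is reduced, and $\phi(Wq)=q\phi(W)$. For fixed $m$ and $j\to\infty$, it follows from \eqref{eq:limit} that the left side of \eqref{eq:profile} tends to the average of $\int_0^xG(y,v)\,dy$ over $v$ in this class. That average is within $q\Delta_m(u_i)$ of $\int_0^xG(y,u_i)\,dy$. So if $j=j(m)$ grows fast enough, then \eqref{eq:profile} holds as $m\to\infty$, with $g_i=G(\cdot,u_i)$.

If these functions formed a rich tuple, Proposition \ref{prop:trans} would give $t_i$ in the support of $f_i$ with $\sum_it_i\equiv N\pmod P$. As $P>2kN$, this forces $\sum_it_i=N$. Then $n_j=\sum_i(Wt_i+b_i)$ is a sum of $k$ elements of $A_j$, a contradiction.
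\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:three} and \ref{thm:k}]
Fix $k\geq3$ and $\delta>0$, and suppose that no $W$ has the required property. For each $j\geq3$ there is then a set $A_j$ which satisfies the hypotheses with $W=j!$, but fails to represent infinitely many $n\equiv k\pmod2$. For $u\in U$, put $d_j(u)=\ld(A_j;u\bmod j!,j!)$. Choose an exceptional $n_j\geq j$ so large that, for all $u\in U$ and $x\in[0,1]$,
\begin{equation}\label{eq:choice}
\frac{\phi(j!)}{n_j}\sum_{\substack{p\in A_j,\ p\leq xn_j\\ p\equiv u\ (\mathrm{mod}\ j!)}}\log p\geq d_j(u)x-\frac1j,\qquad\frac1{n_j}\sum_{\substack{p\in A_j\\ p\leq xn_j}}\log p\geq\ld(A_j)x-\frac1j.
\end{equation}
Pass to a subsequence along which $(A_j,n_j)$ has a profile $G$, the integers $n_j$ converge to some $\xi\in\Zh$, and the functions $d_j$ converge weakly in $L^2(U)$ to some $d$. Then $\xi\equiv k\pmod2$.

By \eqref{eq:limit} and \eqref{eq:choice}, the function $u\mapsto\int_0^xG(y,u)\,dy-d(u)x$ has nonnegative integral over every reduced class, and so it is nonnegative almost everywhere. Apply this for rational $x$, and recall \eqref{eq:local}. We obtain a Borel set $U'$ of full measure, consisting of good points, such that
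\begin{equation}\label{eq:classes}
d(u)\geq\delta,\qquad\int_0^xG(y,u)\,dy\geq d(u)x\qquad(u\in U',\ 0\leq x\leq1).
\end{equation}
In particular $G(\cdot,u)$ starts at $0$ for all $u\in U'$.

Suppose that $k\geq5$. By the second inequality in \eqref{eq:choice}, Proposition \ref{prop:kneser} applies with $\sigma=1/k+\delta$. Its conclusion contradicts Lemma \ref{lem:obstruction}.

Now let $k=3$ or $4$, and write $\alpha_c$ for the mean of $d$ on $U_c$. We claim that there are $c_1,\ldots,c_k\in\{1,2\}$ with
\begin{equation}\label{eq:ci}
\sum_ic_i\equiv\xi\pmod3,\qquad\sum_i\alpha_{c_i}\geq1+\delta.
\end{equation}
Let $c$ be an index with $\alpha_c=\max(\alpha_1,\alpha_2)$. If $k=3$, then \eqref{eq:mod3} passes to the limit. The inequality in \eqref{eq:ci} thus holds whenever one, two or three of the $c_i$ equal $c$. If $k=4$, then $2(\alpha_1+\alpha_2)\geq1+4\delta$, and it holds whenever two, three or four of them equal $c$. In each case the three options give all three residues modulo $3$, which proves the claim.

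Take the random variables $u_i$ from Lemma \ref{lem:coupling}(1). They lie in $U'$ almost surely, and the expectation of $\sum_id(u_i)$ is at least $1+\delta$. So there are $u_i\in U'$ with $\sum_iu_i=\xi$ and $\sum_id(u_i)>1$. By \eqref{eq:classes} and Proposition \ref{prop:mann}, the functions $G(\cdot,u_i)$ form a rich tuple. This again contradicts Lemma \ref{lem:obstruction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Let $E$ be the set of even positive integers outside $A+B$, and put $\tau=\max(0,1-\alpha-\beta)$. If the theorem fails, there are $n_j\to\infty$ such that $|E\cap[1,n_j]|/n_j$ tends to a limit greater than $\tau/2$. We may assume that $(A,n_j)$ and $(B,n_j)$ have profiles $G_1$ and $G_2$. As in \eqref{eq:classes}, almost every $u\in U$ is good for both profiles and satisfies
\begin{equation}\label{eq:AB}
\int_0^xG_1(y,u)\,dy\geq\alpha x,\qquad\int_0^xG_2(y,u)\,dy\geq\beta x\qquad(0\leq x\leq1).
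\end{equation}

Passing to a further subsequence, we also define a profile $H:(0,1)\times\Zh\to[0,1]$ of $E$, and its good points. The definitions are as before, except that each element has weight $1$ instead of $\log p$, and Haar measure on $\Zh$ replaces $\mu$. The function $H$ is supported on $(0,1)\times2\Zh$ and has integral greater than $\tau/2$. Hence a set of $w\in2\Zh$ of positive measure consists of good points with $\int_0^1H(y,w)\,dy>\tau$. By Lemma \ref{lem:coupling}(2), one such $w$ equals $u_1+u_2$, where $u_1,u_2$ are good and satisfy \eqref{eq:AB}. By Corollary \ref{cor:two}, the functions
\[ g_1(x)=G_1(x,u_1),\qquad g_2(x)=G_2(x,u_2),\qquad g_3(x)=H(1-x,w) \]
form a rich triple.

Put $W=m!$, take $b_i\equiv u_i\pmod W$ with $0\leq b_i<W$, and let $N=\lfloor n_j/W\rfloor$ with $j=j(m)$ large. Let $P$ be the least prime exceeding $6N$. Define $f_1,f_2$ by \eqref{eq:fi} with $A,B$ in place of $A_j$, and let
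\[ f_3(t)=1_E(W(N-t)+b_1+b_2)\qquad(1\leq t\leq N). \]
By Parseval's identity, $f_3$ satisfies \eqref{eq:pseudo} with $\nu_3=1$. The other hypotheses of Proposition \ref{prop:trans} hold exactly as in Lemma \ref{lem:obstruction}. So for large $m$ there are $t_i$ in the support of $f_i$ with $t_1+t_2+t_3=N$. Then $(Wt_1+b_1)+(Wt_2+b_2)$ lies in both $A+B$ and $E$, which is impossible.
\end{proof}

Two questions remain open. First, the proofs use compactness and give no bound for $W$. Second, we do not know whether $\alpha_c$ can be replaced by $\ld(A;c,3)$ in Theorem \ref{thm:three}, or whether the first statement of Theorem \ref{thm:k} holds for $k=4$. The proof of Proposition \ref{prop:kneser} needs two disjoint pairs among $0,1/k,\ldots,(k-1)/k$, each with sum at least $1$, and such pairs exist only when $k\geq5$.

\end{document}
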